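\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HL}{\mathrm{HL}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\begin{document}

\begin{center}
{\LARGE\bf Small codimension components of the Hodge locus\\[2mm] of complete intersections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the components of smallest codimension of the Hodge locus of smooth complete intersections of even dimension $n$ and large degrees $d_1\le\cdots\le d_r$, with no restriction on the ratios between the degrees. Unlike for hypersurfaces, these components need not come from linear cycles. They are obtained by requiring the $j$ equations of lowest degree to vanish on a linear space, where $j$ depends on the multidegree. For equal degrees we prove the analogues of the theorems of Green and Voisin on lines and conics, under a bound on the degree which is independent of $r$. We also prove the Hodge conjecture for every Hodge cycle whose locus has codimension below an explicit bound of order $d_1^{n/2+r+2}$. The main tool is a theorem on the support of Hodge cycles in hypersurface sections of a possibly singular variety, whose constants do not depend on the variety.
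\end{abstract}

\section{Introduction}
Fix an even number $n=2k\ge2$ and degrees $2\le d_1\le\cdots\le d_r$. Put $N=n+r$ and $S=\C[x_0,\ldots,x_N]$. Let $T\subseteq S_{d_1}\times\cdots\times S_{d_r}$ be the open set of tuples $F=(F_1,\ldots,F_r)$ defining a smooth complete intersection $X_F\subseteq\P^N$. A \emph{Hodge cycle} on $X_F$ is a rational class of type $(k,k)$. It is \emph{trivial} if it is a multiple of $H^k$, where $H$ is the hyperplane class. The \emph{Hodge locus} $\HL\subseteq T$ consists of the $F$ for which $X_F$ carries a non-trivial Hodge cycle. By \cite{CDK} it is a countable union of closed algebraic subvarieties, and its \emph{components} are the maximal irreducible subvarieties contained in it. Given a Hodge cycle $\lambda$ on $X_F$, we write $V_\lambda$ for the germ at $F$ of the analytic set where the flat transport of $\lambda$ is a Hodge cycle. Two basic problems are to find the largest components of $\HL$, and to prove that $\lambda$ is algebraic when $V_\lambda$ is large.

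Both problems have a long history for $r=1$. For surfaces of degree $d\ge5$ in $\P^3$, Green \cite{Gre88,Gre89} and Voisin \cite{Voi88} showed that the largest component, of codimension $d-3$, is given by lines. Voisin \cite{Voi89} showed that conics give the next one. Otwinowska \cite{Otw02,Otw03} treated hypersurfaces of any even dimension for $d\gg n$. In \cite{Otw04} she considered hypersurface sections of a fixed smooth variety, and proved for $d\gg0$ that Hodge loci of codimension $O(d^k)$ come from algebraic cycles. Components through the Fermat variety were studied, also in small degrees, by Movasati \cite{Mov}, Villaflor \cite{Vil} and Duque Franco--Villaflor \cite{DV}. The present article takes \cite{Vil} as its starting point.

Much less is known for $r\ge2$. Kim \cite{Kim} extended Green's lower bound to complete intersection surfaces. There are also lower bounds for divisors in a fixed threefold \cite{LM} or toric variety \cite{BM}. As far as we know, the largest components have not been determined for complete intersections, even for surfaces of large multidegree.

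The answer involves loci which have no counterpart for hypersurfaces. Put $\ell_w(x):=\binom{x+w}{w}$, and for $1\le j\le r$
$$
w_j:=k+r-j,\qquad \Lambda_j:=\sum_{i=1}^j\ell_{w_j}(d_i),\qquad c_j:=\Lambda_j-(k+j)(w_j+1).
$$
Let $\Sigma_{j,1}\subseteq T$ be the locus where $F_1,\ldots,F_j$ vanish on a common linear space of dimension $w_j$. Let $\Sigma_{j,2}$ be the locus where they vanish on a common quadric of dimension $w_j$, that is, a complete intersection of type $(1,\ldots,1,2)$. For $d_j\ge4$ both loci lie in $\HL$, the first has codimension $c_j$, and the second has codimension less than $2\Lambda_j$ (Proposition \ref{loci}). For example, surfaces in $\P^4$ have
$$
c_2=d_1+d_2-4,\qquad c_1=\binom{d_1+2}{2}-6,
$$
so surfaces containing a line do not form the largest component once $d_2\ge\binom{d_1+1}{2}$.

Define the \emph{index} of a component $\Sigma$ as the smallest $j\ge0$ such that the closure of $\Sigma$ is a product $\Sigma'\times S_{d_{j+1}}\times\cdots\times S_{d_r}$. Put $D(w):=4^{w+5}(w+2)!$.

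\begin{thm}\label{main}
Let $\Sigma$ be a component of $\HL$ of index $j\ge1$, and assume that $(d_1+\cdots+d_j)/j\ge D(w_j)$. Then
$$
\codim_T\Sigma\ge c_j,
$$
with equality if and only if $\Sigma=\Sigma_{j,1}$. If $\Sigma$ is neither $\Sigma_{j,1}$ nor $\Sigma_{j,2}$, then $\codim_T\Sigma>2\Lambda_j$.
\end{thm}

\begin{cor}\label{cor}
Let $\nu$ be the number of $i$ with $d_i>d_1$, and assume $d_1\ge D(k+\nu)$. Then the smallest codimension of a component of $\HL$ is
$$
\min\{c_1,\ldots,c_r\},
$$
and the components attaining it are exactly the $\Sigma_{j,1}$ with $c_j$ minimal.

If $d_1=\cdots=d_r\ge D(k)$, with $r$ arbitrary, the unique largest component is the locus $\Sigma_{r,1}$ of complete intersections containing a $k$-plane. Every other component has codimension at least that of $\Sigma_{r,2}$, with equality only for $\Sigma_{r,2}$ itself.
\end{cor}

The arguments for hypersurfaces study Artinian Gorenstein quotients of the Jacobian ring by means of Macaulay's theory of Hilbert functions. For $r\ge2$ the Jacobian ring is bigraded, and these estimates are not available. One may instead vary a single equation and regard $X_F$ as a divisor in the variety $Y$ cut out by the others. But $Y$ can be singular, and its degree grows with the $d_i$, so a theorem valid for $d\ge d_0(Y)$ is of no use. We need a statement which is uniform in $Y$.

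Let $Y\subseteq\P^N$ be an irreducible variety of dimension $2k+1$, with $N$ now arbitrary, and let $X$ be a smooth hypersurface section. Then $Y$ is smooth along $X$. Choose a resolution $\widetilde Y\to Y$ which is an isomorphism over the smooth locus. We call a class in $H^{2k}(X)$ \emph{ambient} if it comes from $\widetilde Y$. We call it \emph{supported on} a closed set $W\subseteq\P^N$ if it comes from $H_{2k}(X\cap W)$ through Poincar\'e duality. We write $h_W(x)=\dim S_x/I(W)_x$.

\begin{thm}\label{support}
Let $d\ge6$ and $1\le a\le\frac{d-2}{3}$, and let $V\subseteq S_d$ be a locally closed complex submanifold of codimension $c$. For every $F$ in a dense open subset $V^\circ\subseteq V$ there is a closed algebraic set $W\subseteq\P^N$ with
$$
h_W(a)\le c
$$
and with the following property. Let $Y\subseteq\P^N$ be any irreducible variety of dimension $2k+1\ge3$ such that $X=Y\cap\{F=0\}$ is smooth of dimension $2k$. Then every Hodge cycle on $X$ which remains Hodge along $V$ near $F$ is the sum of an ambient class and a class supported on $W$.
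\end{thm}

Two ideas in the proof come from earlier work. Differentiating relations among periods along the Hodge locus goes back to Voisin \cite{Voi89}. Doing so to all orders and concluding by monodromy is the plan of Otwinowska \cite{Otw04}. The new point is that $W$ is constructed from the tangent space of $V$ alone, by linear algebra (Proposition \ref{linalg}). The Jacobian ideal and the regularity of $Y$ play no role.

This uniformity has two further consequences. The first is that many equations can compensate for a small degree.

\begin{thm}\label{many}
Fix $n$, and let $d_1=\cdots=d_r=d$. For all but finitely many pairs $(d,r)$ with $d\ge8$, the unique largest component of $\HL$ is $\Sigma_{r,1}$.
\end{thm}

The second is that Otwinowska's bound holds in every ambient variety, from a degree which depends only on the dimension.

\begin{thm}\label{ambient}
Let $Y\subseteq\P^N$ be any irreducible variety of dimension $2k+1\ge3$, and let $\lambda$ be a non-ambient Hodge cycle on a smooth section of $Y$ of degree $d\ge D(k)$. Then the locus in $S_d$ where $\lambda$ remains Hodge has codimension at least $\binom{d+k}{k}-(k+1)^2$. Equality is possible only if $Y$ is a linear space.
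\end{thm}

Our last result concerns the Hodge conjecture. It has no asymptotic hypothesis.

\begin{thm}\label{hodge}
Let $n\ge4$, $d_1\ge\max\{6,n\}$ and $b=\lfloor d_1/n\rfloor$. Let $\lambda$ be a Hodge cycle on $X_F$, $F\in T$, such that
\begin{equation}\label{range}
\codim_TV_\lambda<\binom{b+k+r+2}{b}.
\end{equation}
Then $\lambda$ is a rational combination of classes of algebraic cycles.
\end{thm}

For $n=4$ the right hand side of \eqref{range} is $\dim S_{\lfloor d_1/4\rfloor}$. This is a positive proportion of $\dim T$ as long as $r$ and $d_r/d_1$ are bounded.

In \S\ref{sec2} we study the loci $\Sigma_{j,\delta}$ and the index. In \S\ref{sec3} we bound the codimension of the set of tuples vanishing on a moving subvariety. In \S\ref{sec4} we deduce Theorem \ref{main} and Corollary \ref{cor} from Theorem \ref{support}, which is proved in \S\ref{sec5}. Theorems \ref{many} and \ref{ambient} are proved in \S\ref{sec6}, and Theorem \ref{hodge} in \S\ref{sec7}. In \S\ref{sec8} we say what remains open.

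\section{The loci $\Sigma_{j,\delta}$ and the index of a component}\label{sec2}
We first compute the codimension of the loci appearing in Theorem \ref{main}. Then we show that the index tells us which equation should be varied.

\begin{prop}\label{loci}
Let $\delta\in\{1,2\}$ and $d_j\ge4$. Let $Z\subseteq\P^N$ be a smooth complete intersection of dimension $w_j$ and type $(e_1,\ldots,e_{k+j})=(1,\ldots,1,\delta)$. Then $\Sigma_{j,\delta}$ is a non-empty irreducible closed subset of $T$, contained in $\HL$, and
$$
\codim_T\Sigma_{j,\delta}=\sum_{i=1}^jh_Z(d_i)-h^0(N_{Z/\P^N}).
$$
This number equals $c_j$ for $\delta=1$, and is less than $2\Lambda_j$ for $\delta=2$.
\end{prop}

\begin{proof}
The complete intersections of this type form an irreducible projective family of dimension $h^0(N_{Z/\P^N})$. The pairs $(Z,F)$ with $F_1,\ldots,F_j\in I(Z)$ form a vector bundle over it. Hence $\Sigma_{j,\delta}$ is closed and irreducible.

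Let $G_l$ be the equations of $Z$, and take $F_i=\sum_lA_{il}G_l$ for $i\le j$, with general $A_{il}$. By Bertini's theorem, $\{F_1=\cdots=F_j=0\}$ is singular only at the points of $Z$ where the $j\times(k+j)$ matrix $A$ drops rank. This happens in codimension at least $k+1$ in $Z$, hence in dimension less than $r-j$. So general $F_{j+1},\ldots,F_r$ give a point of $T$.

The ring $R=S/I(Z)$ is Cohen--Macaulay, and the maximal minors of $A$ have grade $k+1$ in it. Thus the Buchsbaum--Rim complex of $A:\bigoplus_lR(e_l)\to\bigoplus_{i\le j}R(d_i)$ is exact \cite[Theorem A2.10]{Eis}. It shows that $\ker A$ is generated in degrees at least $d_1+\cdots+d_j-j-\delta>0$. Therefore $Z$ has no non-zero first order deformation inside $\{F_1=\cdots=F_j=0\}$. The map $(Z,F)\mapsto F$ is then generically finite, which gives the codimension.

Finally, for any $F\in\Sigma_{j,\delta}$, intersecting $Z$ with the divisors of $F_{j+1},\ldots,F_r$ gives a $k$-cycle on $X_F$ of degree $\delta d_{j+1}\cdots d_r$. This lies strictly between $0$ and $\deg X_F$. By the Lefschetz hyperplane theorem $H^k$ is indivisible in $H^n(X_F,\Z)$, so the class of the cycle is non-trivial.
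\end{proof}

For $F\in T$ put $Y_{F,j}:=\{F_i=0\text{ for all }i\ne j\}$. It is smooth along its ample divisor $X_F$. So it is a complete intersection of dimension $2k+1$ with isolated singularities, and in particular it is irreducible.

\begin{prop}\label{index}
Let $\Sigma$ be a component of index $j\ge1$.
\begin{itemize}
\item[(i)] Either $j=r$ or $d_j<d_{j+1}$.
\item[(ii)] For $F\in\Sigma$ outside countably many proper closed subvarieties, no non-trivial Hodge cycle on $X_F$ is ambient with respect to $Y_{F,j}$.
\end{itemize}
\end{prop}

\begin{proof}
By definition, $\overline\Sigma$ is invariant under translation by the factors $S_{d_i}$ with $i>j$, but not by the $j$-th factor.

(i) If $d_j=d_{j+1}$, the group $\mathrm{GL}_2$ acts on $(F_j,F_{j+1})$ and preserves $\HL$. Being connected, it preserves each of the countably many components. Exchanging $F_j$ and $F_{j+1}$ gives a contradiction.

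(ii) Polarizable Hodge structures are semisimple, so an ambient Hodge cycle is the restriction of a Hodge class of $\widetilde Y_{F,j}$. If this restriction is non-trivial on $X_F$, it is non-trivial on every smooth section of degree $d_j$. Then $F+S_{d_j}\subseteq\overline{\Sigma_1}$ for some component $\Sigma_1$. For each $\Sigma_1$ this is a closed condition on $F\in\Sigma$. It cannot hold on all of $\Sigma$, for then $\Sigma_1=\Sigma$ and $\overline\Sigma$ would be invariant under the $j$-th factor.
\end{proof}

\section{Preliminaries about Hilbert functions}\label{sec3}
Theorem \ref{support} produces a subvariety about which we know only a bound on one value of its Hilbert function. The aim of this section is Proposition \ref{numerical}, which shows that this is enough to recognize linear spaces and quadrics. We begin with some standard inequalities.

\begin{prop}\label{hilb}
Let $Z\subseteq\P^N$ be an irreducible variety of dimension $z\ge1$, let $h=h_Z$, and let $b\ge1$.
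\begin{itemize}
\item[(i)] $h(qb)\ge(h(b)-w)\binom{q+w-1}{w}$ for $1\le w\le z$ and $q\ge0$.
\item[(ii)] $h(x)\ge\ell_z(x)+\cdots+\ell_z(x-e+1)$ for $1\le e\le\deg Z$ and $x\ge e-1$.
\item[(iii)] If the differentials of the elements of $I(Z)_b$ span a space of dimension $N-u$ at a general point of $Z$, then $h(b)\ge\ell_u(b)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) After a Veronese embedding we may assume $b=1$. The case $w=1$ follows from Hopf's inequality $\dim AB\ge\dim A+\dim B-1$ for non-zero subspaces of a domain over $\C$. For $w\ge2$, a general hyperplane section $Z'$ is irreducible and satisfies $h_{Z'}(1)=h(1)-1$ and $h(x)-h(x-1)\ge h_{Z'}(x)$. Apply induction to $Z'$ and sum over $x$.

(ii) This is clear if $Z=\P^N$. Otherwise project $Z$ birationally onto a hypersurface of the same degree in $\P^{z+1}$.

(iii) Let $\Theta_p\subseteq T_p\P^N$ be the common kernel of these differentials at a general $p\in Z$. Choose a linear projection to $\P^u$ which maps $\Theta_p$ isomorphically onto the tangent space. If $h(b)<\ell_u(b)$, the image of $Z$ lies on a hypersurface of degree at most $b$. One of minimal degree is smooth at a general point of the image, since otherwise a partial derivative of its equation would give a smaller degree. Multiplying its equation by a general form, we get an element of $I(Z)_b$ whose differential does not vanish on $\Theta_p$. This is absurd.
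\end{proof}

\begin{dfn}
Let $Y\subseteq\P^N$ be an irreducible variety of dimension $m$. A \emph{family in $Y$} is a smooth irreducible locally closed subvariety $\cH$ of the Hilbert scheme of $Y$ whose members are irreducible varieties, are not contained in $\mathrm{Sing}\,Y$, and have the same Hilbert function. We denote this function by $h$, and the dimension of the members by $z$. Given $d_1\le\cdots\le d_j$, let
$$
\Sigma(\cH)\subseteq S_{d_1}\times\cdots\times S_{d_j}
$$
be the closure of the set of tuples vanishing on some member of $\cH$, and let $c(\cH)$ be its codimension.
\end{dfn}

Countably many families suffice to cover all irreducible subvarieties of $Y$ not contained in $\mathrm{Sing}\,Y$.

\begin{prop}\label{count}
Let $z\ge1$, $b\ge1$ and $t\ge0$. If $h(b)<\ell_{z+t+1}(b)$, then
$$
c(\cH)\ge\sum_{i\le j-t}h(d_i)-(m-z)h(b).
$$
\end{prop}

\begin{proof}
Take a general $Z\in\cH$ and general $F_i\in I(Z)_{d_i}$. A vector $\xi\in T_Z\cH$ is a homomorphism $\mathcal I_Z\to\cO_Z$ which vanishes on $\mathcal I_Y$. It maps $I(Z)_x$ into $(S/I(Z))_x$, because the spaces $I(Z)_x$ form a vector bundle over $\cH$. Computing the differential of $(Z,F)\mapsto F$, we get
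$$
c(\cH)=\sum_{i\le j}h(d_i)-\mathrm{rank}\big(\xi\mapsto(\xi F_1,\ldots,\xi F_j)\big).
$$
The conormal space of $Z$ in $Y$ at the generic point has dimension $m-z$ over $\C(Z)$. By Proposition \ref{hilb}(iii), the span of $I(Z)_b$ has codimension at most $t$ in it. We can therefore choose at most $m-z$ elements of $I(Z)_b$ and at most $t$ of the $F_i$ whose span contains all the $F_i$. If $\xi$ kills the chosen elements, it kills every $F_i$. Since $h$ is non-decreasing, the rank is at most $(m-z)h(b)+\sum_{i>j-t}h(d_i)$.
\end{proof}

\begin{prop}\label{numerical}
Let $1\le w\le z$, and assume that $m-w\le(w+1)j$ and that $\bar d:=(d_1+\cdots+d_j)/j\ge D(w)$. Put $\Lambda=\sum_{i\le j}\ell_w(d_i)$ and $a=\lfloor\frac{d_j-2}{3}\rfloor$. If
$$
h(a)\le2\Lambda\qquad\text{and}\qquad c(\cH)\le2\Lambda,
$$
then the members of $\cH$ have dimension $w$ and degree at most $2$. If moreover $c(\cH)\le\Lambda$, they are linear spaces.
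\end{prop}

\begin{proof}
Put $b=8\cdot4^w(w+1)!$, so that $D(w)=128(w+2)b$. Call an integer \emph{large} if it is at least $24b$. For $x\ge0$ the function $\ell_w(x)$ is convex and $\ell_w(x)/(x+1)$ is non-decreasing. Hence the $d_i$ which are not large contribute to $\Lambda$ at most
\begin{equation}\label{small}
j\,\ell_w(24b)\le\tfrac1{10}\,j\,\ell_w(\bar d)\le\tfrac1{10}\Lambda.
\end{equation}

Let $s$ be the largest integer with $\ell_{w+s}(b)\le h(b)$. By Proposition \ref{hilb}(ii) we have $s\ge z-w\ge0$. From $\ell_{w+s}(b)\ge\ell_w(b)+s\binom{b+w}{w+1}$ we get
$$
h(b)-w\ge s\frac{b^{w+1}}{(w+1)!}=8s(4b)^w.
$$
For large $x$, the greatest multiple $qb$ of $b$ not exceeding $\frac{x-2}{3}$ satisfies $4qb\ge x+w$. So Proposition \ref{hilb}(i) gives
\begin{equation}\label{growth}
h(x)\ge h\big(\lfloor\tfrac{x-2}{3}\rfloor\big)\ge8s\frac{(4qb)^w}{w!}\ge8s\,\ell_w(x)\qquad\text{for large }x.
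\end{equation}
Taking $x=d_j$ we obtain
\begin{equation}\label{top}
s\,\ell_w(d_j)\le\tfrac14\Lambda.
\end{equation}
By the monotonicity of $\ell_w(x)/(x+1)$, this implies $s(d_j+1)\le\frac14\sum_i(d_i+1)\le\frac12j\bar d$. Thus $s<j$ and $\sum_{i\le j-s}d_i\ge\frac12j\bar d$.

The case $w=1$ of Proposition \ref{hilb}(i) gives $h(x)\ge\frac12\lfloor x/b\rfloor h(b)$. Therefore
$$
B:=\sum_{i\le j-s}h(d_i)\ge\frac{j\,h(b)}{2}\Big(\frac{\bar d}{2b}-1\Big)\ge10(w+1)j\,h(b)\ge10(m-z)h(b).
$$
Proposition \ref{count} with $t=s$ now gives $c(\cH)\ge\frac9{10}B$.

If $s\ge1$, then \eqref{small}, \eqref{growth} and \eqref{top} give $B\ge8(1-\frac14-\frac1{10})\Lambda$, contradicting $c(\cH)\le2\Lambda$. So $s=0$ and $z=w$. For large $x$ we have
$$
\ell_w(x-1)\ge\ell_w(x-2)\ge(1-\tfrac{2w}{x})\ell_w(x)\ge\tfrac9{10}\ell_w(x).
$$
Combine this with Proposition \ref{hilb}(ii) and \eqref{small}. If the degree is at least $2$, then $c(\cH)\ge(\frac9{10})^2\frac{19}{10}\Lambda>\Lambda$. If it is at least $3$, then $c(\cH)\ge(\frac9{10})^2\frac{28}{10}\Lambda>2\Lambda$.
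\end{proof}

\section{Reduction of Theorem \ref{main} to Theorem \ref{support}}\label{sec4}
Throughout this section we assume Theorem \ref{support}. It is essential below that the set $W$ is chosen before the variety $Y$.

\begin{rmk}\label{NL}
If $d_r\ge6$, a class which is Hodge on a non-empty open subset of $T$ is trivial, so no component has index $0$. This is classical. It is also the case $c=0$ of Theorem \ref{support}: then $W$ is empty, while for general $F$ the variety $Y_{F,r}$ is smooth and $H^n(Y_{F,r},\Q)=\Q H^k$.
\end{rmk}

\begin{prop}\label{reduction}
Let $\Sigma$ be a component of index $j\ge1$ and codimension $c$, with $\overline\Sigma=\Sigma'\times\prod_{i>j}S_{d_i}$. Let $d_j\ge6$ and $1\le a\le\frac{d_j-2}{3}$. Then there is a family $\cH$ in $\P^N$ with
$$
z\ge w_j,\qquad h(a)\le c,\qquad\Sigma'\subseteq\Sigma(\cH).
$$
In particular $c(\cH)\le c$.
\end{prop}

\begin{proof}
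By Baire's theorem, some non-trivial class $\lambda$ is Hodge along a connected open subset $V'\times V''$ of the smooth part of $\Sigma$, where $V'\subseteq\Sigma'$ and $V''\subseteq\prod_{i>j}S_{d_i}$. After shrinking, the projection $V'\to\prod_{i<j}S_{d_i}$ has constant rank and connected fibres. These fibres are submanifolds of $S_{d_j}$ of codimension at most $c$.

We discard countably many proper closed subvarieties of $\Sigma'$. First, fix a countable collection of families covering all irreducible subvarieties of $\P^N$, and discard $\Sigma'\cap\Sigma(\cH)$ whenever it is proper. Second, for each exceptional subvariety of Proposition \ref{index}(ii), discard the $F'$ such that $\{F'\}\times V''$ lies in it.

Some fibre $V$ is contained in none of the discarded sets. So $V^\circ$ has a point $F'=(F_1,\ldots,F_j)$ avoiding all of them. Let $W$ be given by Theorem \ref{support} at this point, and put $W':=W\cap\{F_1=\cdots=F_j=0\}$. Now choose $F''\in V''$ very general and let $F=(F',F'')$. The $r-j$ forms in $F''$ cut $W'$ properly, and $\lambda$ is not ambient with respect to $Y_{F,j}$. By Theorem \ref{support} we have $H_{2k}(X_F\cap W)\ne0$, so $\dim(X_F\cap W)\ge k$.

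Hence $W'$ has an irreducible component $Z$ of dimension at least $k+r-j$, and $h_Z(a)\le h_W(a)\le c$. Let $\cH$ be a family of our collection containing $Z$. Then $F'\in\Sigma(\cH)$, and since $F'$ was not discarded, $\Sigma'\subseteq\Sigma(\cH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $c=\codim_T\Sigma\le2\Lambda_j$. Apply Proposition \ref{reduction} with $a=\lfloor\frac{d_j-2}{3}\rfloor$. Since $N-w_j=k+j\le(w_j+1)j$, Proposition \ref{numerical} applies with $Y=\P^N$ and $w=w_j$. It gives $\Sigma\subseteq\Sigma_{j,\delta}$ with $\delta\le2$, and with $\delta=1$ if $c\le\Lambda_j$. By Proposition \ref{loci} and the maximality of $\Sigma$, this inclusion is an equality. As $\codim_T\Sigma_{j,1}=c_j<\Lambda_j$, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Remark \ref{NL} and Proposition \ref{index}(i), every component has index $j\ge r-\nu$. Then $w_j\le k+\nu$, so Theorem \ref{main} applies to every component. Conversely each $\Sigma_{j,1}$ has codimension $c_j$ and lies in some component. This proves the first part. For equal degrees every component has index $r$, and the second part follows from Theorem \ref{main} and $\codim_T\Sigma_{r,2}<2\Lambda_r$.
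\end{proof}

\section{Proof of Theorem \ref{support}}\label{sec5}
The proof has three steps. From the tangent space of $V$ we construct a space $\fa$ of forms of degree $a$, whose zero set is $W$. We then show that a certain period of the Hodge cycle vanishes identically on the affine space $F+\fa^3S_{d-3a}$, although this space need not lie in $V$. Finally we use the monodromy of the corresponding linear system.

The first step adapts the classical observation of Flanders \cite{Fla} on elements of maximal rank in a linear space of matrices.

\begin{prop}\label{linalg}
Let $M\subseteq S_d$ be a subspace of codimension $c$, let $1\le a\le d$, and let $E$ be the space of linear forms on $S_{d+a}$ vanishing on $MS_a$. For $\psi\in E$ put
$$
\fa_\psi:=\{A\in S_a:\psi(AS_d)=0\}.
$$
Then $\fa_\psi$ has codimension at most $c$ in $S_a$. If $\dim\fa_\psi$ is minimal among all $\psi\in E$, then
\begin{equation}\label{square}
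\fa_\psi^2\,S_{d-a}\subseteq MS_a.
\end{equation}
\end{prop}

\begin{proof}
The space $\fa_\psi$ is the kernel of a linear map $S_a\to(S_d/M)^\vee$, which gives the first claim. Suppose that its dimension is minimal. Let $\chi\in E$ and $A,B\in\fa_\psi$. For small $t$ the spaces $\fa_{\psi+t\chi}$ form a vector bundle, so $A$ extends to a section $A+tA'+\cdots$. Differentiating its defining equations at $t=0$ gives
$$
\chi(AP)=-\psi(A'P)\qquad\text{for all }P\in S_d.
$$
Take $P=BQ$ with $Q\in S_{d-a}$. The right hand side is $-\psi(B\cdot A'Q)=0$. Thus every $\chi\in E$ vanishes on $ABQ$.
\end{proof}

We apply this to $M=T_FV$. There is a dense open set $V^\circ\subseteq V$ on which the spaces $E$ form a holomorphic vector bundle and the minimal dimension of $\fa_\psi$ is locally constant. Fix $F\in V^\circ$. A local section $\psi$ attaining the minimum defines a holomorphic bundle of subspaces $\fa_G\subseteq S_a$, for $G\in V$ near $F$, satisfying \eqref{square} with $M=T_GV$. We let $W$ be the zero set of $\fa_F$. Then $h_W(a)\le c$.

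Now let $Y$, $X$ and a Hodge cycle $\lambda$ be as in the theorem, and write $X_G=Y\cap\{G=0\}$. If $Y\subseteq W$ there is nothing to prove, so assume $Y\not\subseteq W$. Pulling back the generator of $H^0(\P^{2k+1},K(2k+2))$ by a finite linear projection of $Y$, we get a non-zero section
$$
\eta\in H^0(\widetilde Y,K_{\widetilde Y}(2k+2)).
$$
Let $\tau$ be the tube in $\widetilde Y\setminus X$ over a cycle dual to $\lambda$. For $G$ near $F$ it also represents the tube over the flat transport of $\lambda$. Put
$$
\phi_{q,G}(Q):=\int_\tau\frac{Q\,\eta}{G^q},\qquad Q\in S_{qd-2k-2}.
$$

\begin{prop}\label{periods}
Let $\sigma_i:=k(d-2)-2+i(d-3a)$. For all $i\ge0$ and all $G\in V$ near $F$, the linear form $\phi_{k+i,G}$ vanishes on $\fa_G^{3i}S_{\sigma_i}$.
\end{prop}

\begin{proof}
A form of top degree on $\widetilde Y$ with a pole of order at most $k$ along the smooth divisor $X_G$ has its residue in the step $k+1$ of the Hodge filtration of $H^{2k}(X_G)$. This is the comparison of the pole order and Hodge filtrations \cite[II.3.13]{Del70}, and it needs no positivity. Such a residue is orthogonal to every Hodge cycle, which proves the case $i=0$.

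Our assumptions on $d$ and $a$ give $\sigma_i\ge d-4\ge2a$. Assume the claim for $i$. Let $R=A_1\cdots A_{3i+1}Q$, where the $A_l$ are holomorphic sections of $\fa$ and $Q\in S_{\sigma_i-a}$. Then $\phi_{k+i,G}(R(G))=0$ identically on $V$. Differentiating in a direction $P\in T_GV$ gives
$$
\phi_{k+i,G}(\partial_PR)-(k+i)\,\phi_{k+i+1,G}(PR)=0.
$$
The first term is zero, because $\partial_PR\in\fa_G^{3i}S_{\sigma_i}$. So $\phi_{k+i+1,G}$ vanishes on $\fa_G^{3i+1}\cdot T_GV\cdot S_{\sigma_i-a}$. By \eqref{square} and $\sigma_i\ge2a$, this space contains $\fa_G^{3i+3}S_{\sigma_i+d-3a}$.
\end{proof}

Put $L:=\fa_F^3S_{d-3a}$. Let $U\subseteq\C^\times\times L$ be the Zariski open set of pairs $(t,P)$ such that $X_{tF+P}$ is smooth of dimension $2k$. Its fundamental group at $(1,0)$ acts on $\mathbb H:=H^{2k}(X,\C)$. Results close to the next one are proved in \cite{OS,DF}. We include a proof because we have no control over $W$.

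\begin{prop}\label{monodromy}
Every invariant class in $\mathbb H$ is the sum of an ambient class and a class supported on $W$. Moreover $\mathbb H=\mathbb H^{\rm inv}\oplus\mathbb I$, where $\mathbb I$ is the orthogonal complement of $\mathbb H^{\rm inv}$ and is irreducible or zero.
\end{prop}

\begin{proof}
Put $Y^\circ=Y\setminus(W\cup\mathrm{Sing}\,Y)$ and $X_G^\circ=X_G\setminus W$. The set $X_G\cap W=X\cap W$ is the same for all members of the family over $U$, and there is an exact sequence
\begin{equation}\label{gysin}
H_{2k}(X\cap W)\longrightarrow H^{2k}(X_G)\longrightarrow H^{2k}(X_G^\circ).
\end{equation}
We use from \cite{Del71} that monodromy is semisimple, that invariant classes extend to any smooth compactification of the total space, and that the image of $H^{2k}$ of a smooth compactification of a smooth variety is the part of weight $2k$.

The incidence variety in $Y\times\C\times L$ has two smooth open subsets: the family over $U$, and the part lying over $Y^\circ$. The latter is a vector bundle over $Y^\circ$. An invariant class extends to a smooth compactification of the union of these two sets. Its restriction to the vector bundle has weight $2k$, so it comes from $H^{2k}(\widetilde Y)$. Thus the class agrees on $X\setminus W$ with an ambient class, and \eqref{gysin} gives the first assertion.

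By semisimplicity, it remains to show that $\mathbb H$ has at most one non-trivial composition factor. Since $d-3a\ge2$, the system $\C\oplus L$ defines a locally closed embedding of $Y^\circ$ in a projective space. Let $Y'$ be the closure of the image. The Radon transform is an equivalence between perverse sheaves on a projective space and on its dual, both taken modulo constant sheaves (\cite[\S5]{Bry}, \cite[Chapter IV]{KW}). Apply this to the intersection complex of $Y'$, which is simple. It follows that the local system $I\!H^{2k}(Y'\cap\Pi)$, for $\Pi$ a general hyperplane, has at most one non-trivial composition factor.

The variety $Y'\cap\Pi$ is a compactification of the corresponding $X_G^\circ$. By the decomposition theorem \cite{BBD}, applied to a resolution, the image of $I\!H^{2k}(Y'\cap\Pi)$ in $H^{2k}(X_G^\circ)$ is the part of weight $2k$. This is also the image of $H^{2k}(X_G)$. Monodromy acts trivially on the first term of \eqref{gysin}, and replacing $U$ by a Zariski open subset does not change the monodromy group. This concludes the proof.
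\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
By Proposition \ref{monodromy} it is enough to show that $\lambda$ is invariant. The resulting decomposition can be taken over $\Q$, since the subspaces involved are rational.

Choose $Q\in S_{\sigma_0}$ not vanishing identically on $Y$. For $\gamma\in\mathbb H$ with tube $\tau(\gamma)$, consider the germ at $(1,0)$ of the function
$$
\pi_\gamma(t,P):=\int_{\tau(\gamma)}\frac{Q\,\eta}{(tF+P)^k}.
$$
By analytic continuation, the $\gamma$ with $\pi_\gamma=0$ form a subrepresentation of $\mathbb H$. It contains $\lambda$, because by Proposition \ref{periods}
$$
\pi_\lambda(t,P)=\sum_{i\ge0}\binom{-k}{i}t^{-k-i}\phi_{k+i,F}(QP^i)=0.
$$
Suppose that $\lambda$ is not invariant. Then this subrepresentation contains $\mathbb I$. So the period of $Q\eta/G^k$ vanishes on every class of the local system $\mathbb I$, at every point of $U$.

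Choose $y\in Y^\circ$ where $Q\eta$ does not vanish, and $G_1\in L$ with $G_1(y)\ne0$. Since $d-3a\ge2$, there is $G_0\in L$ such that $f:=G_0/G_1$ equals $z_1^2+\cdots+z_{2k+1}^2$ in local coordinates centred at $y$. For $(t,P)\in U$ close to $(0,G_0)$, the variety $X_{tF+P}$ contains a vanishing sphere near $y$. This sphere bounds in $\widetilde Y$ and does not meet $W$. By Proposition \ref{monodromy} its class lies in $\mathbb I$, so its period is zero.

By continuity the same holds for the vanishing sphere $\gamma_\varepsilon$ of $G_0-\varepsilon G_1$, for small $\varepsilon>0$. Write $Q\eta/G_1^k=u(z)\,dz$, so that $u(0)\ne0$. Up to a non-zero constant, this last period is
$$
\Big(\frac{d}{d\varepsilon}\Big)^{k-1}\int_{\gamma_\varepsilon}\frac{u\,dz}{df}
=\Big(\frac{d}{d\varepsilon}\Big)^{k-1}\Big(\varepsilon^{k-\frac12}g(\varepsilon)\Big),
$$
where $g$ is holomorphic and $g(0)$ is a non-zero multiple of $u(0)$. This function is not identically zero, a contradiction.
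\end{proof}

\section{Many equations and arbitrary ambient varieties}\label{sec6}

\begin{proof}[Proof of Theorem \ref{many}]
By Corollary \ref{cor} it suffices to fix $d\ge8$ and treat $r\gg0$. Let $\Sigma$ be a component of codimension $c\le c_r$. Its index is $r$. Proposition \ref{reduction} with $a=2$ gives a family $\cH$ with $z\ge k$ and $h(2)\le c<r\ell_k(d)$. We must show that its members are $k$-planes.

Put $\Delta=h(d)-h(2)$. By Proposition \ref{hilb}(i) we have $h(d)\ge2h(2)$, so $h(2)\le\Delta$ and $h(d)\le2\Delta$. Proposition \ref{count} applies with $b=2$ and $t=\lceil\sqrt{2r\ell_k(d)}\,\rceil$, and gives
$$
c\ge(r-t)h(d)-(k+r)h(2)\ge(r-2t-k)\Delta.
$$
Suppose that the members are not $k$-planes. A general hyperplane section $Z'$ of a member then has dimension at least $k$, or has dimension $k-1$ and degree at least $2$. In both cases
$$
h(x)-h(x-1)\ge h_{Z'}(x)\ge\ell_{k-1}(x)+\ell_{k-1}(x-1)\qquad(x\ge1).
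$$
Summing over $3\le x\le d$ and using $\ell_k(7)\ge\frac83\ell_k(2)$, we get
$$
\Delta\ge\ell_k(d)+\ell_k(d-1)-\ell_k(2)-\ell_k(1)\ge\ell_k(d)+1.
$$
As $t=O(\sqrt r)$, this contradicts $c<r\ell_k(d)$ for $r\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ambient}]
Let $V\subseteq S_d$ be a connected submanifold along which $\lambda$ is Hodge, of codimension $c\le\ell_k(d)$. Put $a=\lfloor\frac{d-2}{3}\rfloor$. The class $\lambda$ stays non-ambient under flat transport. So by Theorem \ref{support}, every $F\in V^\circ$ vanishes on an irreducible $Z\subseteq Y\setminus\mathrm{Sing}\,Y$ with $\dim Z\ge k$ and $h_Z(a)\le c$. By Baire's theorem $V\subseteq\Sigma(\cH)$ for a single family $\cH$ of such subvarieties.

Proposition \ref{numerical}, with $j=1$ and $w=k$, shows that the members of $\cH$ are $k$-planes. Proposition \ref{count}, with $b=1$ and $t=0$, then gives $c\ge\ell_k(d)-(k+1)^2$.

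If equality holds, then $\dim\cH\ge(k+1)^2$. Let $y$ be a general point of the union of these planes. It is a smooth point of $Y$, and the planes through $y$ form a family of dimension at least $(k+1)^2+k-(2k+1)=k(k+1)$. This is the dimension of the Grassmannian of $k$-dimensional subspaces of $T_yY$. Hence $Y$ contains its embedded tangent space at $y$, and so it is linear.
\end{proof}

\section{Proof of Theorem \ref{hodge}}\label{sec7}
A Hodge cycle supported in dimension at most $k+1$ is algebraic by the Lefschetz theorem on $(1,1)$-classes. We therefore need a good lower bound for the Hilbert function of subvarieties of $X_F$ of higher dimension. In low degrees, linear sections turn out to be extremal.

\begin{prop}\label{large}
Let $F\in T$, and let $Z\subseteq X_F$ be irreducible of dimension $z>k$. Then $h_Z(b)\ge\ell_{z+r}(b)$ for $1\le b\le d_1/n$.
\end{prop}

\begin{proof}
Put $p=n-z+1$, so that $1\le p\le k<z$. Suppose that the inequality fails. By Proposition \ref{hilb}(iii) there are $G_1,\ldots,G_p\in I(Z)_b$ with independent differentials at a general point of $Z$. The conormal space of $Z$ in $\P^N$ has dimension $p+r-1$, so their span meets the conormal space of $X_F$ non-trivially. Resolving a rational section of a flag bundle, we obtain a smooth projective model $\widetilde Z\to Z$ and subbundles
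$$
\mathcal M\subseteq\mathcal G\subseteq\Omega^1_{\P^N}(1)|_{\widetilde Z}
$$
of ranks $1$ and $p$. Here $\mathcal G$ is generically spanned by the $dG_i$, and $\mathcal M$ is a subbundle of $N^\vee_{X_F}(1)|_{\widetilde Z}=\bigoplus_i\cO(1-d_i)$.

The bundle $\mathcal E:=\mathcal G^\vee$ is globally generated. Put $\zeta=c_1(\mathcal M^\vee)$. Then $\zeta-(d_1-1)H$ is nef. The section $dG_1\wedge\cdots\wedge dG_p$ shows that $p(b-1)H-c_1(\mathcal E)$ is effective. Since $p(b-1)\le\frac{d_1-1}{2}$, the class $\frac12\zeta-c_1(\mathcal E)$ is the sum of a nef class and an effective class.

Schur classes of a globally generated bundle are represented by effective cycles \cite[Example 12.1.7]{Ful}, and $c_1^i-c_i$ is a non-negative combination of Schur classes. As $c_1(\mathcal E)$, $\zeta$ and $H$ are nef, for $1\le i\le p$ we get
$$
0\le c_i(\mathcal E)\,\zeta^{p-i}H^{z-p}\le c_1(\mathcal E)^i\zeta^{p-i}H^{z-p}\le2^{-i}\zeta^pH^{z-p}.
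$$
On the other hand $\mathcal G\otimes\mathcal M^\vee$ has a nowhere vanishing section. Hence
$$
0=c_p(\mathcal G\otimes\mathcal M^\vee)H^{z-p}=\sum_{i=0}^p(-1)^ic_i(\mathcal E)\,\zeta^{p-i}H^{z-p}\ge2^{-p}\zeta^pH^{z-p}>0,
$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
We work in a polydisc of $T$, over which cohomology is trivialized. The set where a given rational class is algebraic is a countable union of closed analytic subsets, because relative Chow varieties are proper. So a class which is algebraic on a non-meagre subset of an irreducible analytic set is algebraic on all of it. It therefore suffices to prove the following claim. \emph{If $\lambda$ is Hodge along a connected submanifold $V$ of codimension $c<\ell_{k+r+2}(b)$, then $\lambda$ is algebraic along $V$.}

We use induction on $c$. The case $c=0$ is Remark \ref{NL}. If $c>0$, choose $j$ such that the $j$-th factor $S_{d_j}$ is not contained in the general tangent space of $V$. After shrinking $V$, the projection forgetting $F_j$ has constant rank and connected fibres. These fibres have codimension at most $c$ in $S_{d_j}$, and $V+S_{d_j}$ is locally a submanifold of codimension less than $c$.

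Consider the following countably many closed analytic subsets of $V$: those making up the locus where $\lambda$ is algebraic, and, for each rational class $\mu$, the set of $F$ such that $\mu$ is Hodge along $F+S_{d_j}$ near $F$. As in the proof of Proposition \ref{reduction}, choose $F\in V$ outside all the proper ones and such that Theorem \ref{support} applies to the fibre through $F$. We take $a=b$, which is allowed because $n\ge4$ and $d_1\ge\max\{6,n\}$ imply $1\le b\le\frac{d_1-2}{3}$.

We get a set $W$ with $h_W(b)\le c<\ell_{k+r+2}(b)$. By Proposition \ref{large}, every component of $X_F\cap W$ has dimension at most $k+1$. Let $\widetilde B$ be the disjoint union of resolutions of these components. By \cite[8.2.7--8.2.8]{Del71}, the groups $H_{2k}(X_F\cap W)$ and $H_{2k}(\widetilde B)$ have the same image in $H^{2k}(X_F)$. By semisimplicity we can thus write
$$
\lambda=\lambda_1+\lambda_2,
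$$
where $\lambda_1$ comes from a Hodge class of $\widetilde Y_{F,j}$ and $\lambda_2$ comes from a Hodge class of $\widetilde B$. The latter has cohomological degree $0$ or $2$ on each component, so $\lambda_2$ is algebraic on $X_F$.

The class $\lambda_1$ is Hodge along $F+S_{d_j}$. By the choice of $F$ it is then Hodge along $V+S_{d_j}$ near $F$, and by induction it is algebraic on $X_F$. So $\lambda$ is algebraic on $X_F$. By the choice of $F$ again, it is algebraic along $V$.
\end{proof}

\section{Final comments}\label{sec8}
Our classification does not cover all multidegrees. We made no attempt to optimize $D(w)$, but the method cannot reach degrees which are small compared with $w_j$ and $r$ is small too, because the inequality $h_W(a)\le c$ may then hold with $W=\P^N$. The large values of $w_j$ which occur for $j<r$ are the reason why $\nu$ appears in Corollary \ref{cor}. For hypersurfaces, small degrees are tied to the Eisenbud--Green--Harris conjecture (see \cite{Otw02}), a proof of which was announced in \cite{OAI}. We have not used it. For $r\ge2$ a bigraded version seems to be needed, and we do not know one.

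The exponent $k+r+2$ in Theorem \ref{hodge} has a geometric meaning. One may require that $F_1$ restrict on some $\P^{k+r+2}$ to the cone over a prescribed fourfold in $\P^5$. This imposes at most $\ell_{k+r+2}(d_1)$ conditions. We therefore expect, without having proved it, that a larger exponent would imply the Hodge conjecture for all smooth hypersurfaces of large degree in $\P^5$.

\end{document}
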